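\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\newcommand{\Ts}{\Tr_{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\rel}{\mathrm{rel}}

\begin{document}

\title[Gluing torsion forms without product structures]{The gluing formula for equivariant analytic torsion forms without product structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

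\begin{abstract}
We define the equivariant Bismut--Lott torsion form of a fibration with boundary for arbitrary metrics, and we prove its gluing formula. No fiberwise Morse function and no product structure is assumed. The formula contains a local term built from the second fundamental form of the cutting hypersurface. In degree zero this is the term of Br\"uning and Ma. We show that it also has nonzero components of positive degree.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Ray and Singer \cite{RS} attached an analytic torsion to a flat vector bundle on a compact Riemannian manifold. It was compared with the Reidemeister torsion by Cheeger \cite{C} and M\"uller \cite{M}, and for arbitrary flat bundles by Bismut and Zhang \cite{BZ}. L\"uck \cite{Lu} and Vishik \cite{V} obtained gluing formulas for metrics which are products near the cutting hypersurface; see also Lesch \cite{Le}. Dai and Fang \cite{DF} studied non-product metrics. Br\"uning and Ma \cite{BM1,BM2} proved the gluing formula for all flat bundles and all metrics. It contains a local term in the second fundamental form.

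For a fibration with closed fibers, Bismut and Lott \cite{BL} extended the analytic torsion to an even form on the base, and Bismut and Goette \cite{BG} constructed the equivariant version. Zhu \cite{Z1} defined torsion forms for fibers with boundary under product assumptions and conjectured their gluing formula. He proved it when there is a suitable fiberwise Morse function \cite{Z1}, and when the hypersurface is fiberwise acyclic \cite{Z2}. Puchol, Zhang and Zhu \cite{PZZ1} proved a Mayer--Vietoris version without either restriction, from which Zhu \cite{Z3} deduced his conjecture. Yan \cite{Y} found another proof, and So \cite{So} studied the problem by analytic surgery. The formula has been used to compare analytic and topological higher torsions \cite{PZZ2,PY}. To our knowledge, it has so far been known only under product assumptions and without a group action. Here we remove both limitations.

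Let $\pi:M\to S$ be a smooth fibration over a compact manifold, with closed fiber $Z$ of dimension $m$. Let $(F,\nabla^F)$ be a flat complex vector bundle on $M$. Let $X$ be a hypersurface, transversal to the fibers, which cuts $M$ into two fibrations $M_1,M_2$. Their fibers are $Z_1,Z_2$, with common boundary $Y$. A compact Lie group $G$ acts on $(M,F,\nabla^F)$ and preserves each fiber of $M_1$ and of $M_2$.

By a \emph{geometric triple} we mean a $G$-invariant triple $(T^HM,g^{TZ},h^F)$, consisting of a horizontal distribution, a vertical metric and a Hermitian metric, such that
\begin{equation}\label{tangent}
T^HM|_X\subset TX.
\end{equation}
Condition \eqref{tangent} only says that horizontal transport preserves $M_1$ and $M_2$. Nothing else is required near $X$.

Fix $g\in G$. A subscript $g$ on a manifold denotes its fixed point set. Let $\sT_g(M)$ be the torsion form of \cite{BL,BG}. In Definition \ref{d:T} we construct forms $\sT_{g,\abs}(M_1)$ and $\sT_{g,\rel}(M_2)$, for the absolute and relative boundary conditions. Let $T_g(\sH)$ be the torsion form of the exact sequence of flat bundles
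\[
\sH:\quad\cdots\to H^q(Z_2,Y,F)\to H^q(Z,F)\to H^q(Z_1,F)\xrightarrow{\ \delta\ }H^{q+1}(Z_2,Y,F)\to\cdots
\]
with the $L^2$-metrics, where $H^q(Z_2,Y,F)$ has degree $3q$. Let $\chi_g(Y,F)$ be the supertrace of $g$ on $H(Y,F)$.

Let $n$ be the unit normal of $Y$ pointing into $Z_1$, and let $\nabla^{TZ},\nabla^{TY}$ be the Bismut connections \cite{B}. Put
\[
A=\nabla^{TZ}n|_X\in\Omega^1(X,TY).
\]
The pull-back of $A$ to $X_g$ takes values in $TY_g$. In Definition \ref{d:b} we construct a universal form $\fb(\nabla^{TY_g},A)$ on $X_g$. It is a polynomial in $R^{TY_g}$, $A$ and $\nabla^{TY_g}A$, and it vanishes if $A=0$. With $\varphi=(2i\pi)^{-k/2}$ on $k$-forms, set
\begin{equation}\label{Bg}
\sB_g=\varphi\int_{Y_g}\Tr^F[g]\;\fb(\nabla^{TY_g},A).
\end{equation}
Let $Q^S$ be the space of complex even forms on $S$, and $Q^{S,0}$ the subspace of exact ones. Our main result is the following.

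\begin{thm}\label{t:main}
For every geometric triple and every $g\in G$, the following identity holds in $Q^S/Q^{S,0}$:
\begin{equation}\label{main}
\sT_g(M)-\sT_{g,\abs}(M_1)-\sT_{g,\rel}(M_2)=\frac{\log2}{2}\chi_g(Y,F)+T_g(\sH)-2\sB_g .
\end{equation}
\end{thm}

For $g=1$ and product structures, this is the formula conjectured in \cite{Z1}. For $g=1$ and $S$ a point, it is the formula of \cite{BM2}; by comparison, the degree zero part of $\sB_1$ is then the boundary term of Br\"uning and Ma, up to normalization.

One ingredient of the proof is the family version of the anomaly formula of \cite{BM1}. Let $e(TZ)$ be the Euler form of $\nabla^{TZ}$. Let $e_b(TZ)$ be Chern's boundary form, normalized so that $\chi(Z)=\int_Ze+\int_Ye_b$ for a single manifold. The odd characteristic forms $f_g(\cdot)$ of flat Hermitian bundles are recalled in Section \ref{ss:fin}.

\begin{thm}\label{t:anom}
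Let $M\to S$ be a fibration with boundary $X$, equipped with a geometric triple. Define $\sB_g$ by \eqref{Bg} with the inward normal. Then
\begin{equation}\label{anom}
d\big(\sT_{g,\abs}(M)-\sB_g\big)=\int_{Z_g}f_g(F)\,e(TZ_g)+\int_{Y_g}f_g(F)\,e_b(TZ_g)-f_g(H(Z,F)).
\end{equation}
For the relative conditions, replace $H(Z,F)$ by $H(Z,Y,F)$, multiply $e_b$ by $(-1)^{\ell+1}$, and multiply $\fb$ by $(-1)^\ell$, where $\ell=\dim Y_g$.
\end{thm}

Applied over $S\times[0,1]$, \eqref{anom} gives the variation of the torsion form between any two geometric triples.

Each coefficient of $\fb$ is given by a finite computation on a half-space. We do not have a closed expression for all of them. For fibers of dimension two we obtain an explicit recursion, which shows that $\sB_g$ is not concentrated in degree zero.

\begin{thm}\label{t:surf}
Let $\dim Y=1$, and write $A=a\otimes e_1$ with $|e_1|=1$. Then
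\begin{equation}\label{surf}
\fb=\sum_{j\ge0}\frac{(-1)^j(4j+1)I_{2j+1}}{2^{4j+3}\pi\,(2j)!}\,a\,(da)^{2j}=\frac{a}{4\pi}+\frac{a\,(da)^2}{168\pi}+\cdots .
\end{equation}
Here $I_k=\int_\R\psi_k\,d\xi$, and $\psi=\sum_{k\ge1}\psi_k(\xi)\beta^k$ is the formal solution of
\begin{equation}\label{ric}
\sqrt{1+\xi^2}\,\sin\psi=\beta\big((1+\xi^2)^{-1}+\partial_\xi\psi\big).
\end{equation}
In particular, let $L$ be a Hermitian line bundle with unitary connection on $S$, let $M$ be the unit sphere bundle of $L\oplus\R$, and let $F=\mathbb C$. If $M_1$ is the bundle of polar caps of radius $r_0$, then
\begin{equation}\label{caps}
-2\sB_1=\cos r_0-\frac{\cos^3r_0}{42}\,c_1(L)^2+(\text{terms of degree}\ge8).
\end{equation}
\end{thm}

Taking $L=\mathcal O(1)$ on $\mathbb{CP}^2$ and $r_0\neq\pi/2$, we see that the formula of \cite{Z1} becomes false in positive degree when the product assumption is dropped.

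Our proof has two parts. We treat the Bismut--Lott operator as a first order boundary problem and compute its small time limit by Getzler's method \cite{Ge}, which was used for families in \cite{B,BL} and at a boundary in \cite{BM1}. This gives Theorem \ref{t:anom} and reduces Theorem \ref{t:main} to product structures. We then adapt to families the rotating transmission conditions of Vishik \cite{V} (see also \cite{Le}), separating the small eigenvalues in the manner of Yan \cite{Y}. This step is equivariant, and it does not use the earlier gluing theorems.

The paper is organized as follows. Section \ref{s:1} sets up the boundary problem. In Section \ref{s:2} we construct $\fb$ and prove Theorems \ref{t:anom} and \ref{t:surf}. In Section \ref{s:3} we prove Theorem \ref{t:main}.

\section{The Bismut--Lott operator without product structures}\label{s:1}

In Section \ref{ss:fin} we collect facts on finite dimensional torsion forms. In Section \ref{ss:bc} we introduce the boundary conditions, and in Section \ref{ss:tr} we study the associated supertraces.

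We write $\equiv$ for equality modulo exact forms. If $\tau$ is a form on $S\times[0,1]$ with $d\tau=\beta_0+ds\wedge\beta_1$, then $\tau|_{s=1}-\tau|_{s=0}\equiv\int_0^1\beta_1ds$. By de Rham's theorem, a smooth form which is a uniform limit of exact forms is exact. Fiber integration is linear over forms of the base placed on the left.

\subsection{Torsion forms of finite dimensional complexes}\label{ss:fin}

Put $f(x)=xe^{x^2}$ and $f_0(t)=f'(i\sqrt t/2)$. Let $E$ be a graded flat Hermitian bundle on which $g$ acts fiberwise, and let $N$ be its number operator. Set
\begin{gather*}
\omega(E)=(h^E)^{-1}\nabla^Eh^E,\qquad f_g(E)=(2i\pi)^{1/2}\varphi\Ts[gf(\omega(E)/2)],\\
\chi_g(E)=\Ts[g],\qquad\chi_g'(E)=\Ts[gN].
\end{gather*}
For $F$, the form $f_g(F)$ is defined on $M_g$. If $\omega$ is an endomorphism-valued $1$-form commuting with $g$, then
\begin{equation}\label{even}
\Tr[g\,\omega^{2k}]=0\qquad(k>0).
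\end{equation}
Let $v$ be a flat invariant differential on $E$, with cohomology $H$. With $D_t=\frac12(\sqrt t(v^*-v)+\omega(E))$, the torsion form is
\begin{equation}\label{Tfin}
T_g(E)=-\int_0^\infty\Big\{\varphi\Ts\big[g\tfrac N2f'(D_t)\big]-\tfrac12\chi'_g(H)-\tfrac12\big(\chi_g'(E)-\chi_g'(H)\big)f_0(t)\Big\}\frac{dt}t .
\end{equation}
By \cite[Theorem 2.22]{BL}, applied to the eigenbundles of $g$,
\begin{equation}\label{dTfin}
dT_g(E)=f_g(E)-f_g(H).
\end{equation}
The form $T_g$ is additive under direct sums, and it changes sign when the grading is shifted by one. It depends continuously on $(v,\omega(E))$ as long as the rank of $v$ is constant, because the integrand estimates are then uniform (cf. Lemma \ref{l:tr}(c)).

\begin{lemma}\label{l:four}
Let $\delta:E^0\to E^1$ be a flat map, with kernel $K$ and cokernel $C$ carrying the induced metrics. If $E^0$ has even degree in both complexes, then
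\[
T_g(E^0\to E^1)\equiv T_g(0\to K\to E^0\to E^1\to C\to0).
\]
\end{lemma}

\begin{proof}
We argue as in \cite[Appendix I]{BL}. By \eqref{dTfin}, the two sides have the same differential over any base. So the class of their difference does not depend on the metrics of $E^0,E^1$. The connections are triangular with respect to $E^0=K\oplus K^\perp$ and $E^1=\im\delta\oplus(\im\delta)^\perp$. Multiply their off-diagonal entries by $s\in[0,1]$. For $s>0$ this amounts to a change of metrics. For $s=0$ both sides equal $T_g(K^\perp\to\im\delta)$. The lemma follows by continuity.
\end{proof}

\subsection{Boundary conditions}\label{ss:bc}

Until the end of Section \ref{s:2}, $M\to S$ is a fibration with boundary $X$, with fiber $Z$, $\partial Z=Y$, inward unit normal $n$, and a geometric triple. The constructions are local over $S$.

For $W\in TZ$, put $c(W)=W^\flat\wedge-i_W$ and $\hc(W)=W^\flat\wedge+i_W$. Let $T(U,U')=-P^{TZ}[U^H,U'^H]$ and $\nabla_U=L_{U^H}$. As in \cite[\S3]{BL},
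\[
d^M=d^Z+\nabla+i_T,\qquad d^{M*}=d^{Z*}+\nabla^*-T^\flat\wedge
\]
are flat superconnections on $\Omega(Z,F)$. By \eqref{tangent}, $\nabla^*$ is the $L^2$-adjoint of $\nabla$ on all smooth sections. Set
\[
V=d^{Z*}-d^Z,\qquad B_1=\tfrac12(\nabla^*-\nabla),\qquad B_2=-\tfrac12\hc(T),
\]
\begin{equation}\label{Dt}
D_t=\tfrac{\sqrt t}2V+B_1+\tfrac1{\sqrt t}B_2,\qquad D=D_1=\tfrac12(d^{M*}-d^M).
\end{equation}
Here $B_k$ is a $k$-form on $S$ with values in bundle endomorphisms. If $\Psi_t=t^{-k/2}$ on $\Lambda^kT^*S$, then $D_t=\Psi_t\sqrt tD\Psi_t^{-1}$.

Let $\iota:Y\to Z$ be the inclusion. The absolute condition is $i_ns|_X=0$, and the relative condition is $\iota^*s=0$. Equivalently, $c(n)\hc(n)s=-s$, respectively $+s$, on $X$. Both conditions are the intersection $\mathcal L'\cap\mathcal L''$ of two graded invariant subbundles over $X$ with the following properties:
\begin{itemize}
\item[(P1)] $d^M$ preserves the smooth sections with boundary values in $\mathcal L'$, and $d^{M*}$ preserves those with boundary values in $\mathcal L''$.
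\item[(P2)] With the boundary condition $\mathcal L'\cap\mathcal L''$, the operator $V$ is elliptic and skew-adjoint. Its kernel is the fiberwise cohomology $H$ of the complex defined by $\mathcal L'$.
\end{itemize}
In the relative case, $\mathcal L'=\ker\iota^*$ and $\mathcal L''$ is the whole bundle. In the absolute case, $\mathcal L'$ is the whole bundle and $\mathcal L''=\ker i_n$. Property (P1) holds because $d^M$ commutes with pull-back to $X$, and because the Hodge star conjugates $d^{M*}$, up to signs, to the de Rham operator of $\overline F^*\otimes o(TZ)$. Property (P2) is the Hodge theorem. In the rest of this section we use only (P1) and (P2).

\emph{We give $D_t$ the domain of $V$}, namely the $H^1$-sections satisfying the boundary condition. For product structures, $B_1$ and $B_2$ preserve this domain, and $D_t^2$ is the operator of \cite{Z1}. In general $B_1$ does not preserve it, and the domain of $D_t^2$ differs from that of $V^2$.

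Let $\mathcal F$ be the set of functions $p(\lambda)e^{a\lambda^2}$, with $p$ a polynomial and $a>0$. Let $\Gamma$ be the oriented boundary of the strip $|\mathrm{Re}\,\lambda|\le1$. For $\phi\in\mathcal F$, put
\[
\phi(D_t)=\frac1{2\pi i}\int_\Gamma\phi(\lambda)(\lambda-D_t)^{-1}d\lambda .
\]
As $B_1,B_2$ are nilpotent, the resolvent is a finite Neumann series in that of $V$. By elliptic regularity, $\phi(D_t)$ has a kernel which is smooth up to the boundary and over $S$. This kernel satisfies the boundary condition in both variables.

We also have $\phi(\sqrt tD)=\int_\R\widehat\phi(u)e^{u\sqrt tD}du$, with $\widehat\phi$ of Gaussian decay. The group $e^{uD}$ solves a symmetric hyperbolic system with a conservative local boundary condition, so it has finite propagation speed. The usual consequences follow (cf. \cite[Appendix D.2]{MM}). The kernel of $\phi(\sqrt tD)$ has Gaussian decay off the diagonal at scale $\sqrt t$. A change of the operator, or of the boundary condition, at distance $\varrho\sqrt t$ from a point changes the rescaled kernel at that point by $O(e^{-c\varrho^2})$.

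\subsection{Supertraces}\label{ss:tr}

\begin{lemma}\label{l:tr}
Let $\phi\in\mathcal F$.
\begin{itemize}
\item[(a)] The form $\Ts[g\phi(D)]$ is closed.
\item[(b)] If $\phi$ is even, then $\Ts[g\phi(D_t)]=\phi(0)\chi_g(H)$.
\item[(c)] Let $P$ be a spectral projection of $V^2$ of finite rank, with $|V|\ge c_0>0$ on $\ker P$. Let $D_t^P=\frac{\sqrt t}2V+PB_1P$, acting on $\im P$. For $Q$ bounded and $t\ge1$,
\[
\Ts[Q\phi(D_t)]=\Ts[Q\phi(D^P_t)P]+O(t^{-1/2}),
\]
uniformly in compact smooth families. If $P$ projects onto $\ker V$ and $Q$ is a smooth bundle endomorphism, the estimate holds with all derivatives along $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $C=\frac12(d^{M*}+d^M)$. Then $CD=-DC$ as differential operators. Let $\mathscr D$ be the space of smooth $s$ such that every $D^ks$, $k\geq0$, satisfies the boundary condition.

If $s\in\mathscr D$, then by (P1) the boundary values of $d^Ms$ lie in $\mathcal L'$ and those of $d^{M*}s$ lie in $\mathcal L''$. Their difference lies in $\mathcal L'\cap\mathcal L''$, hence so does each of them. Thus $Cs$ satisfies the boundary condition. The same holds for $D^kCs=\pm CD^ks$, so $C\mathscr D\subset\mathscr D$. The resolvent also preserves $\mathscr D$. Therefore the supercommutator $[C,K]$, with $K=g\phi(D)$, vanishes on $\mathscr D$. Since $\mathscr D$ contains all sections supported in the interior, $[C,K]=0$ as an identity of smooth kernels.

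Take the supertrace on the diagonal and integrate over $Z$. By \eqref{tangent}, the connection part of $C$ gives $d\Ts[K]$. The endomorphism part gives $0$. By Green's formula, $d^Z+d^{Z*}$ gives $\pm\int_Y\Ts[c(n)K(x,x)]$. Let $\Pi$ project onto $\mathcal L'\cap\mathcal L''$. On $Y$ we have $K=\Pi K\Pi$. Moreover $\Pi\hc(n)\Pi=0$ by skew-adjointness, and hence $\Pi c(n)\Pi=0$ because $\Pi$ preserves the degree. So the boundary integral vanishes.

(b) Let $D'=\frac{\sqrt t}2V+sB$, with $B=B_1+t^{-1/2}B_2$, and let $\Sigma=(\lambda^2-D'^2)^{-1}$. From $2\lambda\Sigma=(\lambda-D')^{-1}-(-\lambda-D')^{-1}$ we get
\[
\partial_s\Sigma=\Sigma B\,(D'\Sigma)+(D'\Sigma)B\Sigma .
\]
Since $B$ and $D'\Sigma$ are odd, $\Ts[g\Sigma^k\partial_s\Sigma]=0$ for $k>m$. So $\Ts[g\Sigma^{k+1}]$ is independent of $s$. Integration by parts in $\lambda^2$ shows that $\Ts[g\phi(D')]$ is independent of $s$. At $s=0$, the claim is the McKean--Singer formula.

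(c) Let $\mathsf R=(\lambda-\frac{\sqrt t}2V)^{-1}$, for $\lambda\in\Gamma$ or $\lambda=2$. Then $\|\mathsf R\|\le1$. Since $|\lambda-i\mu|^{-1}\le2|\lambda|/|\mu|$ for real $\mu\ne0$, the Schatten norms satisfy
\[
\|\mathsf R(1-P)\|_p\le C|\lambda|t^{-1/2}\qquad(p>m).
\]
The finite Neumann series then gives $\|(\lambda-D_t)^{-1}-(\lambda-D_t^P)^{-1}P\|_p\le C|\lambda|t^{-1/2}$. Write $\phi(\lambda)=(2-\lambda)^{-p}\phi_1(\lambda)$ with $\phi_1\in\mathcal F$, and use H\"older's inequality.

If $\im P=\ker V$, trivialize over $S$ so that $P$ and the domain are constant. Differentiating $\mathsf R(1-P)$ only inserts factors $\sqrt t(\partial^jV)\mathsf R(1-P)$, whose norms are $O(|\lambda|)$. This proves the last claim.
\end{proof}

Put
\[
f_g(t)=(2i\pi)^{1/2}\varphi\Ts[gf(D_t)],\qquad f_g^\wedge(t)=\varphi\Ts\big[g\tfrac N2f'(D_t)\big].
\]
Equip $M\times\R_+^*\to S\times\R_+^*$ with the metric $g^{TZ}/t$. Its operator $D$ is conjugate to $D_t+\frac{dt}{2t}(N-\frac m2)$. By (a) and (b), the form
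\begin{equation}\label{closed}
f_g(t)+\frac{dt}t\Big(f_g^\wedge(t)-\frac m4\chi_g(H)\Big)\quad\text{is closed on }S\times\R_+^*.
\end{equation}
If $P$ projects onto $\ker V$, then $\nabla^H=P\nabla P$ by (P1), so $2PB_1P=\omega(H)$. By (c) and \eqref{even}, as $t\to\infty$,
\begin{equation}\label{large}
f_g(t)=f_g(H)+O(t^{-1/2}),\qquad f_g^\wedge(t)=\tfrac12\chi'_g(H)+O(t^{-1/2}).
\end{equation}

\section{The boundary form and the anomaly formula}\label{s:2}

In Section \ref{ss:model} we define $\fb$ by means of an operator on a half-space. In Section \ref{ss:small} we show that this operator governs the limit of $f_g(t)$ as $t\to0$. Sections \ref{ss:def} and \ref{ss:surf} contain the proofs of Theorems \ref{t:anom} and \ref{t:surf}.

\subsection{The model operator}\label{ss:model}

Let $\mathcal E\to X$ be a Euclidean bundle of rank $\ell$, with a metric connection $\nabla^{\mathcal E}$ of curvature $R$. Let $A\in\Omega^1(X,\mathcal E)$. At a point of $X$, choose an orthonormal basis $e_j$ of $\mathcal E$. Write $A_j$ and $A'_j$ for the components of $A$ and $\nabla^{\mathcal E}A$.

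Let $\mathcal C$ be the algebra with odd anticommuting generators $\hc_1,\dots,\hc_\ell,\hc_n$ of square $1$ and $c_n$ of square $-1$. On the graded tensor product $\Lambda T^*X\widehat\otimes\mathcal C$, define a left $\Lambda T^*X$-linear map $\str$ by
\begin{equation}\label{str}
\str[\hc_1\cdots\hc_\ell\,c_n\hc_n]=-2(-1)^{\ell(\ell+1)/2},
\end{equation}
and by $\str=0$ on the other monomials. It vanishes on supercommutators.

On the half-space $\mathcal E\times[0,\infty)\ni x=(x',r)$, consider
\begin{equation}\label{model}
\cD=-\frac12\sum_{j=1}^\ell\hc_j\Big(\partial_j+\langle Rx',e_j\rangle+2rA'_j+c_nA_j\Big)-\frac12\hc_n\partial_r ,
\end{equation}
with the boundary condition $c_n\hc_ns=-s$. Write $\cD=\cD_0+\mathcal V$, where $\cD_0$ is the part of form degree zero. With $\mathsf R_0=(\lambda-\cD_0)^{-1}$, define
\begin{equation}\label{dyson}
\phi(\cD)=\frac1{2\pi i}\int_\Gamma\phi(\lambda)\sum_{k\ge0}\mathsf R_0(\mathcal V\mathsf R_0)^k\,d\lambda .
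\end{equation}
The sum is finite because $\mathcal V$ is nilpotent. Each term makes sense because $\mathsf R_0$ is bounded on polynomially weighted $L^2$-spaces. The kernel of $\mathsf R_0$ is explicit by the method of images. For $x=(0,r)$, put
\begin{equation}\label{ag}
\alpha=\int_0^\infty\str\big[e^{\cD^2}(x,x)\big]dr,\qquad\gamma=\int_0^\infty\str\big[f(\cD)(x,x)\big]dr .
\end{equation}
Define $\alpha_\rel,\gamma_\rel$ in the same way with the condition $c_n\hc_ns=s$.

\begin{prop}\label{p:model}
The integrals \eqref{ag} converge. They define forms on $X$ with values in $o(\mathcal E)$, which are universal polynomials in $R,A,A'$. Moreover:
\begin{itemize}
\item[(a)] Replacing $A$ by $-A$ multiplies $\alpha$ and $\gamma$ by $(-1)^\ell$. We have $\alpha_\rel=(-1)^{\ell+1}\alpha$ and $\gamma_\rel=(-1)^\ell\gamma$.
\item[(b)] If $A$ vanishes identically, then $\gamma=0$.
\item[(c)] The form $\alpha$ has degree $\ell$. It is a universal linear combination of the forms
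\begin{equation}\label{chern}
\sum_\sigma\mathrm{sgn}(\sigma)R_{\sigma_1\sigma_2}\cdots R_{\sigma_{2k-1}\sigma_{2k}}A_{\sigma_{2k+1}}\cdots A_{\sigma_\ell}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Let $\overline\cD$ be the operator \eqref{model} on $\mathcal E\times\R$. Conjugation by $1-c_n\langle A,x'\rangle$ replaces $c_nA_j$ by $\langle A,x'\rangle A_j$, and it is the identity at $x'=0$. Hence
\begin{equation}\label{nocn}
\phi(\overline\cD)(x,x)\ \text{ does not contain } c_n\ \text{ for }x=(0,r).
\end{equation}
In particular, $\str$ vanishes on it. By finite propagation speed, $(\phi(\cD)-\phi(\overline\cD))(x,x)$ has Gaussian decay in $r$. This gives convergence. Polynomiality and $O(\ell)$-equivariance follow from \eqref{dyson}.

(a) For the first claim, apply $-1\in O(\ell)$. For the second, use the automorphism which changes the signs of $\hc_1,\dots,\hc_\ell,\hc_n$. It sends $\cD$ to $-\cD$, exchanges the boundary conditions, and multiplies $\str$ by $(-1)^{\ell+1}$.

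(b) Here $\cD=\cD^{\mathcal E}-\frac12\hc_n\partial_r$, and the two terms anticommute. By reflection,
\[
f(\cD)(x,x)=f(\overline\cD)(x,x)-c_n\hc_nf(\overline\cD)(-x,x).
\]
The kernel of $\cD^{\mathcal E}e^{(\cD^{\mathcal E})^2}$ vanishes at $(0,0)$, because $\cD^{\mathcal E}$ is odd under $x'\mapsto-x'$. The remaining part of the last term does not contain $\hc_n$. So $\str$ vanishes.

(c) A dilation gives $\int_0^\infty\str[e^{u^2\cD^2}(x,x)]dr=\sum_ku^{k-\ell}\alpha^{[k]}$. The derivative at $u=1$ is the integral of $\str[(\cD K+K\cD)(x,x)]$, where $K=f(\cD)$. Since $\str$ vanishes on supercommutators, this integrand equals
\begin{equation}\label{div}
-\tfrac12\sum_j\partial_j\str[\hc_jK(x,x)]-\tfrac12\partial_r\str[\hc_nK(x,x)].
\end{equation}
A translation in $x'$ changes $\cD$ by a scalar gauge transformation, so the first sum is zero. The function $\str[\hc_nK(x,x)]$ vanishes at $r=0$, since $K=\Pi K\Pi$ there and $\Pi\hc_n\Pi=0$. It tends to $0$ as $r\to\infty$ by \eqref{nocn}. So the derivative is zero, and $\alpha=\alpha^{[\ell]}$.

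By equivariance under the reflections $e_j\mapsto-e_j$, every index occurs an odd number of times in each monomial of $\alpha$. The degree of a monomial is its number of indices plus its number of factors $A'$. Thus $A'$ does not occur, and each index occurs once. Equivariance under permutations gives \eqref{chern}.
\end{proof}

\begin{defn}\label{d:b}
On $X\times[0,1]$, take the pull-back of $(\mathcal E,\nabla^{\mathcal E})$ and the $1$-form $sA$. Write the resulting form $\gamma$ as $\gamma_s+ds\wedge\beta_s$. We set
\[
\fb(\nabla^{\mathcal E},A)=\int_0^1\beta_s\,ds .
\]
\end{defn}

The form $\fb$ vanishes when $A=0$, and it has the same symmetries (a) as $\gamma$.

\subsection{The small time limit}\label{ss:small}

Let $\alpha_g,\gamma_g$ be the forms \eqref{ag} attached to $(TY_g,\nabla^{TY_g},A)$ on $X_g$.

\begin{thm}\label{t:small}
For the absolute conditions, as $t\to0$, with all derivatives along $S$,
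\[
f_g(t)=\int_{Z_g}f_g(F)\,e(TZ_g)+\int_{Y_g}f_g(F)\,\alpha_g+(2i\pi)^{1/2}\varphi\int_{Y_g}\Tr^F[g]\,\gamma_g+O(\sqrt t).
\]
For the relative conditions, replace $\alpha,\gamma$ by $\alpha_\rel,\gamma_\rel$.
\end{thm}

\begin{proof}
Put $\epsilon=\sqrt t$, so that $\Ts[gf(D_t)]=\Psi_t\Ts[gf(\epsilon D)]$. Embed $M$ in its double and extend the geometric triple invariantly. Let $\overline D$ be the resulting operator on the closed fibers. We split the kernel of $f(\epsilon D)$ into that of $f(\epsilon\overline D)$ and the difference. Outside any neighborhood of $Y_g$, the difference contributes $O(t^\infty)$. Repeated indices are summed.

\smallskip\noindent\emph{Step 1. A formula for $D$.}
Choose a metric on $TS$, with orthonormal frame $U_\alpha$ and dual frame $u^\alpha$. Let $\nabla^{TM}$ be the Levi-Civita connection of $g^{TZ}\oplus\pi^*g^{TS}$. Let $e_j$ be an orthonormal frame of $TZ$, and let $\mathbf e_a$ run through the $e_j$ and the $U_\alpha^H$. Correspondingly, let $\kappa^a$ be $\frac12c_j=\frac12c(e_j)$ or $u^\alpha$. For a $1$-form $\eta$ on $M$, put $\kappa(\eta)=\eta(\mathbf e_a)\kappa^a$.

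Let $\nabla^u$ be induced by $\nabla^{TZ}$ and $\nabla^F+\frac12\omega(F)$, and let $k_\alpha=\frac12L_{U_\alpha^H}g^{TZ}$. Then (cf. \cite[\S3]{BL})
\[
V=-\hc_k\nabla^u_{e_k}+\tfrac12c_j\,\omega(F)(e_j),\qquad 2B_1=u^\alpha\big(\omega(F)(U_\alpha^H)-k_\alpha(e_j,e_k)c_j\hc_k\big).
\]
Therefore
\begin{equation}\label{Dformula}
2D=-\hc_k\widetilde\nabla_{e_k}+\kappa(\omega(F)),
\end{equation}
where $\widetilde\nabla$ is Bismut's connection along the fibers:
\[
\widetilde\nabla_W=\nabla^u_W+k_\alpha(e_j,W)u^\alpha c_j+\tfrac12\langle T(U_\alpha,U_\beta),W\rangle u^\alpha u^\beta .
\]
By Koszul's formula, its connection form is
\[
\langle\nabla^{TM}\mathbf e_a,\mathbf e_b\rangle\kappa^a\kappa^b-\tfrac14\langle\nabla^{TZ}e_i,e_j\rangle\hc_i\hc_j+(\text{a form with values in }\End F).
\]
Modulo terms in $\hc\,\hc$ and $\End F$, its curvature is
\begin{equation}\label{curv}
\widetilde R(W,W')=\langle R^{TZ}(\mathbf e_a,\mathbf e_b)W,W'\rangle\,\kappa^a\kappa^b .
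\end{equation}
This is Bismut's identity \cite{B}. It follows from the pair symmetry of the curvature of $g^{TZ}\oplus s^{-1}\pi^*g^{TS}$ by letting $s\to0$.

The fibration $X\to S$ has a connection $\widetilde\nabla^Y$ of the same kind. Extend it to $\Lambda T^*Z|_X$ so that $c_n=c(n)$ and $\hc_n=\hc(n)$ are parallel. By \eqref{tangent}, $n$ is the unit normal of $X$ in $M$. The symmetry of the second fundamental form of $X$ gives, for $W\in TY$,
\begin{equation}\label{diff}
\widetilde\nabla_W-\widetilde\nabla^Y_W=c_n\,\kappa(\langle A,W\rangle)-\tfrac12\hc_n\hc(A(W)).
\end{equation}

\smallskip\noindent\emph{Step 2. Rescaling.}
Fix $y\in Y_g$ and write $T_yY=T_yY_g\oplus\mathcal N$, with $e_1,\dots,e_\ell$ a basis of $T_yY_g$. Use coordinates $x=(x',r)$, where $x'\in T_yY$ are geodesic coordinates on $Y$ and $r$ is the distance to $Y$. Trivialize by $\widetilde\nabla^Y$ along the rays in $Y$, and then by $\widetilde\nabla$ along the normal geodesics. Transport the frame $e_k$ in the same way by $\nabla^{TY}$ and $\nabla^{TZ}$, with last vector $\partial_r$. This trivialization is $g$-equivariant and preserves supertraces. In it, the $\hc_k$ and the boundary condition are constant, and $\kappa(T^*M)$ is a fixed space.

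Let $\mathcal A$ be the algebra generated by $\kappa(T^*_yX_g)$, filtered by word length. Its graded algebra is $\Lambda T_y^*X_g$. Give filtration degree $0$ to the remaining generators: the $\hc_k$, $c_n$, $c(\mathcal N)$ and $\End F_y$. We call the image of an element of filtration $\le k$ in degree $k$ its $k$-symbol.

Let $\Theta$ be the connection form of $\widetilde\nabla$ in this trivialization. It has filtration $\le2$ everywhere, and $\Theta(\partial_r)=0$. By \eqref{diff}, $\Theta(\partial_j)$ has filtration $\le1$ at $x=0$, with $1$-symbol $c_n\langle A,e_j\rangle$. The derivatives of \eqref{diff} along $Y$ also have filtration $\le1$. So the linear Taylor term of $\Theta(\partial_j)$ has the same $2$-symbol as $\frac12\widetilde R^Y(x',e_j)+r\widetilde R(n,e_j)$. By \eqref{curv} and the identity $R^{TZ}n=\nabla^{TY}A$ on $X$, this symbol is
\[
\langle R^{TY}x',e_j\rangle+2r\langle\nabla^{TY}A,e_j\rangle .
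\]
Here and below, all forms are pulled back to $X_g$.

Let $L_\epsilon$ be $\epsilon D$ in the coordinates $x/\epsilon$, with coefficients made constant outside a small ball of the original chart. It has a Taylor expansion $L_\epsilon\sim\sum\epsilon^kL_k$, where $L_0=-\frac12\hc_k\partial_k$. For $k\ge1$, $L_k$ has polynomial coefficients and does not contain $\partial_r$. By \eqref{Dformula} and the preceding paragraph, $L_k$ has filtration $\le k$.

On $X_g$, the curvature $R^{TY}$ preserves $TY_g\oplus\mathcal N$, and $A$, $\nabla^{TY}A$ take values in $TY_g$. Hence the sum over $k$ of the $k$-symbols of $L_k$ is
\begin{equation}\label{limit}
\cD+\cD^{\mathcal N}+\tfrac12\omega(F),\qquad\cD^{\mathcal N}=-\tfrac12\sum_{e_a\in\mathcal N}\hc_a\big(\partial_a+\langle R^{\mathcal N}v,e_a\rangle\big),\quad v\in\mathcal N .
\end{equation}
Here $\cD$ is the operator \eqref{model} for $(TY_g,A)$.

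\smallskip\noindent\emph{Step 3. Expansion of the kernels.}
Let $K_\epsilon$ and $\overline K_\epsilon$ be the kernels of $f(L_\epsilon)$ on the half-space and on the whole space. We claim that for $x=(v,r)\in\mathcal N\times[0,\infty)$ and every $p$,
\begin{equation}\label{exp}
(K_\epsilon-\overline K_\epsilon)(g^{-1}x,x)=\sum_{k<p}\epsilon^k(K_k-\overline K_k)(g^{-1}x,x)+O(\epsilon^pe^{-c|x|^2}).
\end{equation}
The kernel $K_k$ is the coefficient of $\epsilon^k$ in the series \eqref{dyson}, formed with $\phi=f$, with $L_0$ for $\cD_0$, and with $\sum_{j\ge1}\epsilon^jL_j$ for $\mathcal V$. The kernel $\overline K_k$ is defined likewise on the whole space.

Let $H^j_l$ be the Sobolev space with norm $\|\langle x\rangle^ls\|_{H^j}$. The operator $L_\epsilon$ is uniformly elliptic, and it is skew-adjoint up to a bounded operator of norm $O(\epsilon)$. Conjugation by $\langle\varsigma x\rangle^l$ adds a bounded operator of norm $O(\varsigma)$. Taking $\varsigma$ small and using the elliptic estimates, we find that $(\lambda-L_\epsilon)^{-1}:H^j_l\to H^{j+1}_l$ is bounded by a power of $|\lambda|$ on $\Gamma\cup\{2\}$, uniformly for small $\epsilon$. Also $L_\epsilon-\sum_{k<p}\epsilon^kL_k$ is $O(\epsilon^p)$ as a map $H^{j+1}_{l+p}\to H^j_l$.

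For $\phi\in\mathcal F$, write $\phi(L_\epsilon)=(2-L_\epsilon)^{-j}\phi_1(L_\epsilon)$ and iterate the resolvent identity. This expands $\phi(L_\epsilon)$ to order $\epsilon^p$ as a map $L^2\to H^j_{-l}$, for every $j$ and for $l$ large. The same holds for the adjoint. Factor $f$ as a product of two elements of $\mathcal F$ and use the Sobolev embedding. We obtain expansions of $K_\epsilon$ and $\overline K_\epsilon$ with remainders $O(\epsilon^p\langle x\rangle^{l'})$, for some $l'$ depending on $p$.

On the other hand, finite propagation speed and $|g^{-1}v-v|\ge c|v|$ bound the left side of \eqref{exp} by $Ce^{-c|x|^2}$, uniformly in $\epsilon$. Evaluate the expansion at $p$ values of $\epsilon$ of size $e^{-c|x|^2/p}$. This shows that its coefficients have Gaussian decay. Interpolation between the two remainder bounds gives \eqref{exp}. The argument is uniform in $y$ and applies to derivatives in the parameters. Cutting off the coefficients in Step 2 produces an error $O(\epsilon^\infty)$.

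\smallskip\noindent\emph{Step 4. The boundary contribution.}
The operator $L_0$ and its boundary condition have filtration $0$. So $K_k$ and $\overline K_k$ have filtration $\le k$. Their $k$-symbols are the degree $k$ parts of the kernels of $f$ applied to \eqref{limit}.

Parametrize a neighborhood of $Y_g$ by $(y,\epsilon v,\epsilon r)$. The contribution of the difference of kernels is
\[
\Psi_t\,\epsilon^{-\ell}\int_{Y_g}dv_{Y_g}\int\Ts\big[g(K_\epsilon-\overline K_\epsilon)(g^{-1}x,x)\big]J(y,\epsilon x)\,dx+O(t^\infty),
\]
where $J$ is a scalar Jacobian, cut off away from $x=0$, with $J(y,0)=1$. The supertrace vanishes on monomials which do not contain all of $c_1,\dots,c_\ell$. Therefore the part of degree $q$ on $S$ of $\Ts[g(K_k-\overline K_k)]$ is zero for $k<q+\ell$. For $k=q+\ell$ it depends only on the symbol. Since $\Psi_t=\epsilon^{-q}$ in degree $q$, the expression converges with error $O(\epsilon)$. Its limit is computed from \eqref{limit}, with the normalization \eqref{str}, because
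\[
\Ts^{\Lambda T^*Z_g}[\kappa^1\cdots\kappa^\ell\,\hc_1\cdots\hc_\ell\,c_n\hc_n]=2^{-\ell}(-1)^{\ell(\ell-1)/2}(-2)^{\ell+1}.
\]

The three terms of \eqref{limit} anticommute, and the last two preserve the boundary condition. For the normal factor we have
\[
\int_{\mathcal N}\Ts\big[gf(\cD^{\mathcal N})(g^{-1}v,v)\big]dv=0,\qquad\int_{\mathcal N}\Ts\big[ge^{(\cD^{\mathcal N})^2}(g^{-1}v,v)\big]dv=1 .
\]
The first identity holds because the kernel is an odd endomorphism of $\Lambda\mathcal N^*$. For the second, replace $\cD^{\mathcal N}$ by $u\cD^{\mathcal N}$. This multiplies the degree $k$ part by $u^k$. But the $u$-derivative is the integral of a divergence, as in \eqref{div}, and so is zero. Only degree $0$ remains, where the value is $\Ts^{\Lambda\mathcal N^*}[g]/\det(1-g|_{\mathcal N})=1$.

Finally, with $\omega=\omega(F)$,
\[
f(\cD+\omega/2)=f(\omega/2)e^{\cD^2}+e^{\omega^2/4}f(\cD).
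\]
By \eqref{even} and \eqref{nocn}, the limit is $\int_{Y_g}\big(\Tr[gf(\omega/2)]\,\alpha_g+\Tr[g]\,\gamma_g\big)$. As $\alpha_g$ has degree $\ell$, applying $(2i\pi)^{1/2}\varphi$ gives the two boundary terms of the theorem.

\smallskip\noindent\emph{Step 5. The interior contribution.}
For $\overline D$, the same rescaling at a fixed point, in geodesic coordinates and with $T^*M_g$ in place of $T^*X_g$, is the local index theorem of \cite[Theorem 3.16]{BL} and \cite[\S3]{BG}. It states that the integral of the density of $f_g(t)$ over the normal fibers of $Z_g$ converges to the density of $f_g(F)e(TZ_g)$. As in Step 4, the cancellations are pointwise in the normal variable and the error is $O(\epsilon)$. We may therefore use any tubular neighborhood of the fixed set which agrees to first order with the exponential one. Choosing it compatible with $X$ and integrating over $Z$ gives the first term of the theorem.
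\end{proof}

\subsection{The torsion form and the proof of Theorem \ref{t:anom}}\label{ss:def}

Apply Theorem \ref{t:small} over $S\times\R_+^*$, with the metric $g^{TZ}/s$. At $s=1$, the $ds$-component of $f_g(t)$ is $f_g^\wedge(t)-\frac m4\chi_g(H)$. The limit has no $ds$-component, because multiplication by $\sqrt s$ identifies $(TZ,\nabla^{TZ},n)$ with its pull-back. Hence
\begin{equation}\label{small}
f_g^\wedge(t)=\tfrac m4\chi_g(H)+O(\sqrt t)\qquad(t\to0).
\end{equation}
By \eqref{large} and \eqref{small}, the following integral defines a smooth form.

\begin{defn}\label{d:T}
For $\mathrm{bd}=\abs$ or $\rel$, with $H=H(Z,F)$ or $H(Z,Y,F)$ respectively, put
\begin{equation}\label{Tdef}
\sT_{g,\mathrm{bd}}(M)=-\int_0^\infty\Big\{f_g^\wedge(t)-\tfrac12\chi_g'(H)-\Big(\tfrac m4\chi_g(H)-\tfrac12\chi'_g(H)\Big)f_0(t)\Big\}\frac{dt}t .
\end{equation}
\end{defn}

For closed fibers this is the form of \cite{BL,BG}. For product structures and $g=1$ it is the form of \cite{Z1}.

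\begin{proof}[Proof of Theorem \ref{t:anom}]
By \eqref{closed} and \eqref{large}, $d\sT_{g,\mathrm{bd}}=\lim_{t\to0}f_g(t)-f_g(H)$. In view of Theorem \ref{t:small} and Proposition \ref{p:model}(a), it suffices to prove that
\[
\alpha=e_b,\qquad\int_Y\gamma=d\int_Y\fb .
\]
We then apply these identities to each component of $M_g$, on which $\Tr^F[g]$ is constant.

Apply Theorem \ref{t:small} to $Z\times\R\to\R$, with $g=1$, $F=\mathbb C$ and $h^F=e^s$. By Lemma \ref{l:tr}(b), the $ds$-component gives $\chi(Z)=\int_Ze+\int_Y\alpha$. So $\int_Y\alpha=\int_Ye_b$ for every compact Riemannian manifold $Z$. By Proposition \ref{p:model}(c) and the Gauss equation, $\alpha$ is a combination of the forms \eqref{chern} with $R$ replaced by the tangential part of $R^{TZ}$. So is $e_b$. For $Z$ the product of $S^{2k}$ with a flat ball of dimension $\ell+1-2k$, only the $k$-th of these forms is nonzero, and it has nonzero integral. Thus the coefficients agree, and $\alpha=e_b$.

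For the second identity, use the collar given by the fiberwise normal geodesics, in which $g^{TZ}=dr^2+g^{TY}_r$. Choose $T_0^HM$ and $g_0^{TZ}$ so that near $X$ they are the pull-back of $T^HM|_X$ and $dr^2+g_0^{TY}$. Join them to $T^HM$ and $g^{TZ}$ by the affine path, with parameter $s\in[0,1]$. Along this path, $n=\partial_r$ and the data induced on $X$ are constant. For $W,W'\in TY$ and $U$ tangent to the base, we have
\[
\langle A(W),W'\rangle=\tfrac12(\partial_rg^{TY}_r)(W,W'),\qquad A(U^H)=\tfrac12P^{TY}[U^H,\partial_r].
\]
So the form $A$ of the family over $S\times[0,1]$ is $sA$.

Apply Theorem \ref{t:small} to this family, with $g=1$ and $F$ the trivial line with its flat metric. By \eqref{closed}, $\int_Y(\gamma_s+ds\wedge\beta_s)$ is closed. Since $\gamma_0=0$ by Proposition \ref{p:model}(b), we get $\int_Y\gamma=d\int_Y\fb$.
\end{proof}

\subsection{Proof of Theorem \ref{t:surf}}\label{ss:surf}

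Let $\ell=1$, so that $R=0$. The form $\gamma$ has even degree, is a polynomial in $a$ and $da$, and is odd in $A$. Hence
\[
\gamma=\sum_{k\text{ odd}}\gamma^{(k)}(da)^k,\qquad\fb=\sum_{k\text{ odd}}\gamma^{(k)}a(da)^{k-1}.
\]
To find $\gamma^{(k)}$, we may drop $c_nA_1$ from \eqref{model} and put $A_1'=i\beta$, with $\beta$ a formal variable. On odd elements of $\mathcal C$, $\str$ is the trace in the representation
\[
\hc_1=c_n\hc_n=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\hc_n=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
After Fourier transform in $x'$, $-2\cD$ becomes $\mathsf L=\hc_n\partial_r+iW\hc_1$, where $W=\xi+2\beta r$. The absolute condition is $s_1(0)=0$, and the relative condition is $s_2(0)=0$.

For $\mathrm{Re}\,\mu\ne0$, let $u$ be the solution of $\mathsf Lu=\mu u$ which decays at each order in $\beta$. It is unique up to a scalar, and it satisfies
\[
u_1'=(\mu+iW)u_2,\qquad u_2'=(\mu-iW)u_1 .
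\]
By variation of constants, the kernel of $(\mu-\mathsf L_\abs)^{-1}-(\mu-\mathsf L_\rel)^{-1}$ is
\[
\frac{u(r)\,u(r')^{\mathsf T}\,\hc_1}{u_1(0)u_2(0)} .
\]
Since $(u_2\partial_\mu u_1-u_1\partial_\mu u_2)'=u_2^2-u_1^2$, its trace is $\partial_\mu\log z$, where $z=u_1(0)/u_2(0)$. As $\gamma_\rel=-\gamma$, we obtain
\begin{equation}\label{krein}
2\gamma=\frac1{2\pi}\int_\R d\xi\;\frac1{2\pi i}\int_\Gamma f(-\mu/2)\,\partial_\mu\log z\,d\mu .
\end{equation}

For $\mu>0$, write $z=-e^{i\vartheta}$. The ratio $u_1/u_2$ depends on $(\xi,r)$ only through $W$. Its Riccati equation therefore reads
\[
\beta\,\partial_\xi\vartheta=\mu\sin\vartheta-\xi\cos\vartheta .
\]
Thus $\vartheta=\arctan(\xi/\mu)+\psi(\xi/\mu,\beta/\mu^2)$, with $\psi$ as in \eqref{ric}. The symmetry $(u_1,u_2)\mapsto(u_2,-u_1)$ gives $z(-\mu)=-1/z(\mu)$. So for $k\ge1$, on both half-planes, the coefficient of $\beta^k$ in $\int\partial_\mu\log z\,d\xi$ is $i(1-2k)I_k\mu^{-2k}$. Taking the residue at $\mu=0$ in \eqref{krein} gives
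\[
\gamma=\sum_{k\text{ odd}}\frac{i(2k-1)I_k}{2^{2k+1}\pi\,(k-1)!}\,\beta^k .
\]
With $\beta=-i\,da$, this is the series \eqref{surf}.

Put $\nu=\sqrt{1+\xi^2}$. From \eqref{ric},
\[
\psi_1=\nu^{-3},\qquad\psi_2=-3\xi\nu^{-6},\qquad\psi_3=\nu^{-1}\psi_2'+\tfrac16\psi_1^3=15\nu^{-7}-\tfrac{107}6\nu^{-9}.
\]
The integrals of $\nu^{-3},\nu^{-7},\nu^{-9}$ are $2,\frac{16}{15},\frac{32}{35}$. So $I_1=2$ and $I_3=-\frac{32}{105}$, which gives the two displayed coefficients.

For the polar caps, $a=-\cos r_0\cdot\tau$, where $\tau$ is the angular connection form of the circle bundle of $L$. We have $\int_Y\tau=2\pi$ and $(d\tau)^2=4\pi^2c_1(L)^2$. Therefore
\[
\sB_1=-\tfrac12\cos r_0+\tfrac1{84}\cos^3r_0\;c_1(L)^2+\cdots,
\]
which is \eqref{caps}.\qed

\section{The gluing formula}\label{s:3}

We return to the closed fibration $M=M_1\cup_XM_2$. In Section \ref{ss:red} we reduce Theorem \ref{t:main} to product structures. In Section \ref{ss:rot} we deform the transmission condition along $X$. In Section \ref{ss:lim} we pass to the limit in which the two pieces separate.

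We write $H_1=H(Z_1,F)$, $H_2=H(Z_2,Y,F)$ and $H=H(Z,F)$.

\subsection{Reduction to product structures}\label{ss:red}

The inward normal of $M_2$ is $-n$. By Theorem \ref{t:anom} and Proposition \ref{p:model}(a), the terms $e_b$ of $(M_1,\abs)$ and $(M_2,\rel)$ cancel, while their terms $\fb$ are equal. By \eqref{dTfin},
\[
dT_g(\sH)=f_g(H_2)-f_g(H)+f_g(H_1).
\]
Hence the form
\[
\sT_g(M)-\sT_{g,\abs}(M_1)-\sT_{g,\rel}(M_2)-T_g(\sH)+2\sB_g
\]
is closed. Any two geometric triples are joined by an affine path. Applying the same statement over $S\times[0,1]$, we see that the class of this form does not depend on the triple.

From now on, we may thus assume that the triple is a product on an invariant collar $X\times(-\varepsilon,\varepsilon)$. Then $\sB_g=0$.

\subsection{Rotating the transmission condition}\label{ss:rot}

Fold the collar by the reflection in $X$. Near $X$, a form on $M_1\sqcup M_2$ becomes a pair $(s_1,s_2)$ of forms on $X\times[0,\varepsilon)$. Following Vishik \cite{V}, for $\theta\in[0,\pi/4]$ we impose
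\begin{equation}\label{theta}
\iota^*(\cos\theta\,s_2-\sin\theta\,s_1)=0,\qquad i_n(\cos\theta\,s_1+\sin\theta\,s_2)|_X=0 .
\end{equation}
These two equations define $\mathcal L'$ and $\mathcal L''$. After a constant rotation, \eqref{theta} is the direct sum of a relative and an absolute condition. So (P1) and (P2) hold. Let $V_\theta$, $D_t^\theta$ and $f^\wedge_{g,\theta}(t)$ be the corresponding objects. For $\theta=0$ we have the problem $(M_1,\abs)\sqcup(M_2,\rel)$. For $\theta=\pi/4$ we have the closed fibration $M$.

For $\theta>0$, the map $(s_1,s_2)\mapsto(s_1,\cot\theta\,s_2)$ identifies the complex with the one for $\theta=\pi/4$. It transforms the Hermitian metric into
\begin{equation}\label{jump}
h^F\ \text{ on }M_1,\qquad\tan^2\theta\;h^F\ \text{ on }M_2 .
\end{equation}
So the cohomology is $H$. Let $\sH_\theta$ be the sequence $\sH$ with the $L^2$-metrics defined by \eqref{jump}.

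Let $Q=1$ or $N$, and let $\tau_{i,\mathrm{bd}}=\Ts[gQf'(D_t)]$, computed on $M_i$ with the condition $\mathrm{bd}$. By finite propagation speed and the constant rotation above, uniformly in $\theta$ as $t\to0$,
\begin{equation}\label{local}
\begin{aligned}
\Ts[gQ1_{Z_1}f'(D_t^\theta)]&=\cos^2\theta\;\tau_{1,\abs}+\sin^2\theta\;\tau_{1,\rel}+O(t^\infty),\\
\Ts[gQ1_{Z_2}f'(D_t^\theta)]&=\cos^2\theta\;\tau_{2,\rel}+\sin^2\theta\;\tau_{2,\abs}+O(t^\infty).
\end{aligned}
\end{equation}
With $Q=N$, \eqref{small} and the additivity of $\chi_g$ give
\begin{equation}\label{unif}
f_{g,\theta}^\wedge(t)=\tfrac m4\chi_g(H)+O(\sqrt t)\quad\text{uniformly in }\theta .
\end{equation}
So \eqref{Tdef} defines a torsion form $\sT_\theta$ for each $\theta$. We have $\sT_{\pi/4}=\sT_g(M)$ and $\sT_0=\sT_{g,\abs}(M_1)+\sT_{g,\rel}(M_2)$.

\begin{lemma}\label{l:var}
For $0<\theta\le\pi/4$,
\[
\sT_g(M)-T_g(\sH)\equiv\sT_\theta-T_g(\sH_\theta)+\Big(\frac{\log2}2+\log\cos\theta\Big)\chi_g(Y,F).
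\]
\end{lemma}

\begin{proof}
Regard \eqref{jump} as a metric for a family over $S\times(0,\pi/4]$, with $\mathcal L'$ fixed. This family satisfies (P1) and (P2). Its operator is conjugate to $D^\theta_t+d\log\tan\theta\cdot1_{Z_2}$. The $d\theta$-component of its form $f_g(t)$ is therefore
\[
\eta(t,\theta)=(\log\tan\theta)'\,\varphi\Ts[g1_{Z_2}f'(D^\theta_t)].
\]
By \eqref{closed}, $t^{-1}\partial_\theta f^\wedge_{g,\theta}(t)\equiv\partial_t\eta$. Integrate over a rectangle $[t_0,t_1]\times[\theta,\pi/4]$, and let $t_0\to0$, $t_1\to\infty$. This gives
\[
\sT_{\pi/4}-\sT_\theta\equiv\int_\theta^{\pi/4}\big(\eta(0,\theta')-\eta(\infty,\theta')\big)d\theta' .
\]
By \eqref{large}, $\eta(\infty,\theta)$ is the $d\theta$-component of $f_g(H)$. By \eqref{local} with $Q=1$ and Lemma \ref{l:tr}(b),
\[
\eta(0,\theta)=(\log\tan\theta)'\big(\chi_g(H_2)+\sin^2\theta\,\chi_g(Y,F)\big).
\]
In $\sH_\theta$, the metric of $H_1$ is fixed and that of $H_2$ is multiplied by $\tan^2\theta$. By \eqref{dTfin} and \eqref{even},
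\[
\partial_\theta T_g(\sH_\theta)\equiv(\log\tan\theta)'\chi_g(H_2)-\eta(\infty,\theta).
\]
Subtracting, we are left with $\chi_g(Y,F)\int_\theta^{\pi/4}\tan\theta'\,d\theta'$.
\end{proof}

\subsection{The limit $\theta\to0$}\label{ss:lim}

Let $\zeta(r)$ be a cutoff function on the collar, equal to $1$ near $r=0$. The rotation of $(s_1,s_2)$ by the angle $\theta\zeta(r)$ is unitary. It commutes with $g$, $N$, $B_1$ and $B_2$, and it takes the condition \eqref{theta} for $0$ to the condition for $\theta$. After conjugation by it, all our operators have the same domain, and
\[
V_\theta=V_0+\theta(w^*-w),\qquad w(s_1,s_2)=(-d\zeta\wedge s_2,\ d\zeta\wedge s_1).
\]
The operator $w$ is bounded.

For small $\theta$, let $P_\theta$ be the spectral projection of $V_\theta^2$ which continues the projection $P_0$ onto $\ker V_0=E:=H_1\oplus H_2$. It is smooth in $\theta$. The rest of the spectrum is uniformly separated from $0$.

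Let $s_1,s_2$ be harmonic for $\theta=0$. Then $d\zeta\wedge s_2=d(\zeta s_2)$ is exact in the absolute complex of $Z_1$. The form $d\zeta\wedge s_1=d(\zeta s_1)$ on $Z_2$ represents $\delta[s_1]$. So $P_0wP_0=\delta$. It follows that $v_\theta=\theta^{-1}V_\theta P_\theta$ extends smoothly to $\theta=0$, with
\begin{equation}\label{v0}
v_0=\delta^*-\delta .
\end{equation}
For $\theta>0$ we have $\ker v_\theta\simeq H$. By the exactness of $\sH$, the space
\[
\ker v_0=K_1\oplus K_2,\qquad K_1=\ker\delta\subset H_1,\qquad K_2=(\im\delta)^\perp\subset H_2,
\]
has the same dimension. Thus \emph{$v_\theta$ has constant rank, including at $\theta=0$}.

Let $T_g(E)$ be the torsion form of the complex $(E,\delta)$, graded by the degree of forms. Put
\[
\rho=\chi'_g(H)-\chi'_g(E)=\sum_q(-1)^q\Tr\big[g|_{\delta H_1^q}\big].
\]
Below, $o(1)$ denotes a form tending uniformly to $0$ as $\theta\to0$.

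\begin{lemma}\label{l:an}
We have $\sT_\theta=\sT_0+T_g(E)-\rho\log\theta+o(1)$.
\end{lemma}

\begin{proof}
With the supertrace taken on $\im P_\theta$, put
\[
e_\theta(u)=\varphi\Ts\big[g\tfrac N2f'\big(\tfrac{\sqrt u}2v_\theta+P_\theta B_1P_\theta\big)\big].
\]
By \eqref{even}, $e_\theta(0)=\frac12\chi_g'(E)$. For $\theta>0$, split \eqref{Tdef} as $\sT_\theta=\sT'_\theta+\sT''_\theta$, where
\begin{align*}
\sT'_\theta&=-\int_0^\infty\Big\{f^\wedge_{g,\theta}(t)-e_\theta(\theta^2t)-\Big(\tfrac m4\chi_g(H)-\tfrac12\chi'_g(E)\Big)f_0(t)\Big\}\frac{dt}t,\\
\sT''_\theta&=-\int_0^\infty\Big\{e_\theta(\theta^2t)-\tfrac12\chi_g'(H)+\tfrac\rho2f_0(t)\Big\}\frac{dt}t .
\end{align*}
The first expression in braces is continuous in $\theta\ge0$. Uniformly in $\theta$, it is $O(\sqrt t)$ for $t\le1$ by \eqref{unif}, and $O(t^{-1/2})$ for $t\ge1$ by Lemma \ref{l:tr}(c). By dominated convergence, $\sT'_\theta\to\sT_0$.

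In the second integral, substitute $u=\theta^2t$ and use $\int_0^\infty(f_0(t)-f_0(\theta^2t))\frac{dt}t=2\log\theta$. This gives
\[
\sT''_\theta=-\int_0^\infty\Big\{e_\theta(u)-\tfrac12\chi_g'(H)+\tfrac\rho2f_0(u)\Big\}\frac{du}u-\rho\log\theta .
\]
Since $v_\theta$ has constant rank, its nonzero eigenvalues stay away from $0$. The estimate of Lemma \ref{l:tr}(c), in finite dimensions, and \eqref{even} then give $e_\theta(u)=\frac12\chi_g'(H)+O(u^{-1/2})$ uniformly for $u\ge1$. Near $u=0$, the expression in braces is uniformly $O(\sqrt u)$. By \eqref{v0}, \eqref{Tfin} and $2P_0B_1P_0=\omega(E)$, the first term tends to $T_g(E)$.
\end{proof}

\begin{lemma}\label{l:top}
We have $T_g(\sH_\theta)\equiv T_g(E)-\rho\log\tan\theta+o(1)$.
\end{lemma}

\begin{proof}
Undo the identification \eqref{jump}. Then $\sH_\theta$ is isometric to the sequence with terms $H_2$, $\ker V_\theta$, $H_1$ and their original $L^2$-metrics. Its maps are the harmonic projections of $s_2\mapsto(0,s_2)$ and $(s_1,s_2)\mapsto s_1$, and the connecting map $\tan\theta\cdot\delta$. Let $\sH'_\theta$ be the same sequence with connecting map $\delta$.

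Multiplying $\delta:H_1^q\to H_2^{q+1}$ by $u>0$ is equivalent to multiplying the metrics in degrees $\ge3q+3$ by $u^2$. By \eqref{dTfin}, \eqref{even} and exactness, this adds $-(-1)^q\Tr[g|_{\delta H_1^q}]\log u$ to the torsion, modulo exact forms. Therefore
\[
T_g(\sH_\theta)\equiv T_g(\sH'_\theta)-\rho\log\tan\theta .
\]

Let $\Pi_\theta$ be the orthogonal projection onto $\ker V_\theta=\ker v_\theta$. As $\theta\to0$, it converges to the projection $\Pi_0$ onto $K_1\oplus K_2$. So the form $\omega=2\Pi_\theta B_1\Pi_\theta$ of $\ker V_\theta$ converges to $\omega(K_1)\oplus\omega(K_2)$. Here $K_1$ is regarded as a flat subbundle of $H_1$, and $K_2$ as a flat quotient of $H_2$. The maps of $\sH'_\theta$ converge as well. The limit is the orthogonal direct sum of the exact sequences
\[
0\to K_1^q\to H_1^q\xrightarrow{\ \delta\ }H_2^{q+1}\to K_2^{q+1}\to0,
\]
with $H_1^q$ in degree $3q+2$. By continuity and Lemma \ref{l:four}, $T_g(\sH_\theta')\equiv T_g(E)+o(1)$.
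\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\log\tan\theta-\log\theta\to0$, Lemmas \ref{l:an} and \ref{l:top} give $\sT_\theta-T_g(\sH_\theta)\equiv\sT_0+o(1)$. By Lemma \ref{l:var}, the form
\[
\sT_g(M)-\sT_{g,\abs}(M_1)-\sT_{g,\rel}(M_2)-T_g(\sH)-\frac{\log2}2\chi_g(Y,F)
\]
is a uniform limit of exact forms, and hence is exact. This proves \eqref{main} for product structures. By Section \ref{ss:red}, it holds for every geometric triple.
\end{proof}

\end{document}
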